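\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dt}{\partial_t}
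\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{A short proof of the existence of global weak solutions\\ to the general Ericksen--Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cavaterra, Rocca and Wu proved that the three dimensional Ericksen--Leslie system with Ginzburg--Landau potential, full Leslie stress and Dirichlet boundary conditions has global weak solutions of finite energy. We give a short proof of their theorem for the whole range of coefficients, with or without Parodi's relation. It uses one Galerkin approximation in arbitrary bases. It needs no regularization, fixed point theorem, eigenfunctions or projection of the molecular field, and second derivatives of the approximate solutions are never estimated.

\smallskip
\noindent{\bf AMS subject classification:} 35D30, 35Q35, 76A15.
\end{abstract}

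\section{Introduction}

In the continuum theory of Ericksen and Leslie \cite{E61,Le68}, a nematic liquid crystal is described by the velocity $\ub$ of an incompressible fluid and by a director $\bd$, which records the local alignment of the molecules. Following Lin and Liu \cite{LL95,LL00}, we replace the constraint $|\bd|=1$ by the potential
\[
W(\bd)=\frac{1}{4\varepsilon^2}(|\bd|^2-1)^2,\qquad W'(\bd):=\nabla_{\bd}W(\bd)=\frac1{\varepsilon^2}(|\bd|^2-1)\bd ,
\]
with $\varepsilon>0$ fixed. Let $\Omega\subset\RR^3$ be a bounded domain with boundary $\Gamma$. The equations in $Q_T=(0,T)\times\Omega$ are
\begin{align}
\dt\ub+(\ub\cdot\nabla)\ub+\nabla P&=-\nabla\cdot(\nabla\bd\odot\nabla\bd)+\nabla\cdot\bsig,\label{e1}\\
\nabla\cdot\ub&=0,\label{e2}\\
\dt\bd+(\ub\cdot\nabla)\bd-\omega\bd+\frac{\lambda_2}{\lambda_1}A\bd&=-\frac1{\lambda_1}\big(\Delta\bd-W'(\bd)\big).\label{e3}
\end{align}
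Here $P$ is the pressure, $A$ and $\omega$ are the symmetric and skew parts of $\nabla\ub=(\partial_ju_i)_{ij}$, and $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$. The divergence of a matrix is taken row by row, and $(\ba\otimes\bb)_{ij}=a_ib_j$. The corotational derivative and the Leslie stress are
\begin{align}
\cN&=\dt\bd+(\ub\cdot\nabla)\bd-\omega\bd,\label{N}\\
\bsig&=\mu_1(\bd^TA\bd)\,\bd\otimes\bd+\mu_2\,\cN\otimes\bd+\mu_3\,\bd\otimes\cN+\mu_4A+\mu_5\,A\bd\otimes\bd+\mu_6\,\bd\otimes A\bd.\label{sigma}
\end{align}
The initial and boundary conditions are
\begin{equation}\label{data}
(\ub,\bd)|_{t=0}=(\ub_0,\bd_0)\ \text{ in }\Omega,\qquad \ub=\mathbf 0,\quad \bd=\bd_0\ \text{ on }(0,T)\times\Gamma .
\end{equation}

When $\lambda_2=0$, a maximum principle bounds $|\bd|$, and global weak solutions were constructed in \cite{LL00}. This bound is lost when $\lambda_2\ne0$. For that case Wu, Xu and Liu \cite{WXL} identified conditions on the coefficients under which the energy decreases, and obtained global solutions for large $\mu_4$. Cavaterra, Rocca and Wu \cite[Theorem 3.3]{CRW}, extending \cite{CR}, then proved that global weak solutions exist with no restriction on the size of $\mu_4>0$ or of the data. They add an $r$-Laplacian to \eqref{e1}, solve a semi-Galerkin problem by Schauder's theorem, and take two successive limits, the first of which requires Minty's trick.

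The simplest proof known to us is due to Emmrich and Lasarzik \cite{EL1}, who also treat more general free energies. They discretize both equations at once and so avoid the regularization and the fixed point. Even for the present energy, their method uses eigenfunction bases, a lifting of the boundary datum and a projection of $\Delta\bd-W'(\bd)$ onto the Galerkin space. Compactness is then derived from an $H^2$ estimate for the approximate directors, space-time interpolation inequalities and bounds on time derivatives in dual norms. For uniqueness results we refer to \cite{DW,EL2}.

Our aim is to prove the existence theorem of \cite{CRW} without any of these devices. We \emph{define} the molecular field by the first order expression
\begin{equation}\label{h}
\bh:=-\lambda_1\cN-\lambda_2A\bd ,
\end{equation}
and regard \eqref{e3} as the Poisson equation $\Delta\bd=\bh+W'(\bd)$. Two test functions for this equation do all the work.
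\begin{itemize}
\item The test function $\dt\bd$ gives the energy law, hence an $L^2$ bound for $\bh$. A bound for $\dt\bd$ then follows from \eqref{h} by H\"older's inequality.
\item The test function $\bd-\bd_0$ gives strong convergence of the directors in $L^2(0,T;H^1)$. After that, each coupling term is a product of a weakly and a strongly convergent sequence in $L^2(Q_T)$.
\end{itemize}
Both are admissible whenever $\bd-\bd_0$ moves in a finite dimensional subspace of $H^1_0$. So the bases can be arbitrary, and $\bd_0$ is neither lifted nor approximated. Elliptic regularity is applied once, to the limit.

The individual ideas have precedents. Expressing $\Delta\bd-W'(\bd)$ through the material derivative and testing with $\dt\bd$ comes from numerical analysis. It underlies the $C^0$ finite element scheme of Lin, Liu and Zhang \cite{LLZ} and the schemes of Walkington \cite{Wa}, who also proves compactness and convergence of the discrete solutions for a class of material parameters. We claim no novelty for this formulation. Deducing strong convergence from convergence of norms is standard for elliptic Galerkin methods, and the velocity is treated by Hopf's argument \cite{Ho}. Our contribution is to show that these elementary steps alone give the full theorem.

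\begin{remark}
The second part of \cite{CRW} concerns local classical solutions on the torus and a blow-up criterion. It is independent of the existence of weak solutions and is not considered here.
\end{remark}

\paragraph{Plan of the paper.} Section 2 fixes the notation and the hypotheses on the coefficients. In Section 3 we state the theorem, derive the a priori estimates and give the proof.

\section{Preliminaries and assumptions}

We write $L^p$, $H^k$, $W^{k,p}$ for the usual spaces of scalar, vector or matrix fields on $\Omega$. The symbol $(\cdot,\cdot)$ denotes the integral over $\Omega$ of the pointwise scalar product, and $\|\cdot\|$ is the $L^2$ norm. Set
\[
\bH=\{\wb\in L^2:\ (\wb,\nabla\varphi)=0\ \text{ for all }\varphi\in H^1\},\qquad
\bX=\{\vb\in W^{1,6}_0:\ \nabla\cdot\vb=0\}\subset\bH .
\]
We use Poincar\'e's inequality, the embeddings $H^1\subset L^6$ and $W^{1,6}_0\subset L^\infty$, and the compact embeddings $H^1\subset L^4$ and $L^2\subset H^{-1}$. We also use the following textbook facts.
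\begin{itemize}
\item[(F1)] If $\Omega$ is Lipschitz, smooth compactly supported solenoidal fields are dense in $\bH$ \cite[Chapter I, Theorem 1.4]{Te}. In particular $\bX$ is dense in $\bH$.
\item[(F2)] If $\Omega$ is of class $C^2$, $\wb\in H^1$, $\Delta\wb\in L^2$ and $\wb|_\Gamma\in H^{3/2}(\Gamma)$, then $\wb\in H^2$ and $\|\wb\|_{H^2}\le C(\|\Delta\wb\|+\|\wb\|_{H^{3/2}(\Gamma)})$ \cite[Theorem 2.4.2.5]{Gr}.
\item[(F3)] If $a_n\wto a$ weakly and $b_n\to b$ strongly in $L^2(Q_T)$, then $a_nb_n\wto ab$ weakly in $L^1(Q_T)$.
\item[(F4)] If $\Phi:\RR^k\to[0,\infty)$ is convex, then $z\mapsto\int_{Q_T}\Phi(z)$ is weakly lower semicontinuous on $L^1(Q_T;\RR^k)$, by the lemmas of Fatou and Mazur.
\end{itemize}

The hypotheses on the coefficients are those of \cite{CRW,WXL}. Throughout,
\begin{equation}\label{coef}
\lambda_1=\mu_2-\mu_3<0,\qquad \lambda_2=\mu_5-\mu_6,\qquad \mu_1\ge0,\qquad\mu_4>0,\qquad\mu_5+\mu_6\ge0,
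\end{equation}
and one of the following holds.
\begin{itemize}
\item \textbf{Case 1} (with Parodi's relation): $\mu_2+\mu_3=\mu_6-\mu_5$ and $\beta:=\mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0$.
\item \textbf{Case 2} (without Parodi's relation): $|\lambda_2-\mu_2-\mu_3|<2\sqrt{-\lambda_1}\,\sqrt{\mu_5+\mu_6}$.
\end{itemize}
The two cases enter only through the quadratic form
\[
q(\ba,\bb)=-\lambda_1|\ba|^2+(\mu_2+\mu_3-\lambda_2)\,\ba\cdot\bb+(\mu_5+\mu_6)|\bb|^2,\qquad\ba,\bb\in\RR^3 .
\]
In Case 1 its middle coefficient is $-2\lambda_2$, and in Case 2 it is positive definite. Therefore
\begin{align}
q(\ba,\bb)&=-\frac1{\lambda_1}|\lambda_1\ba+\lambda_2\bb|^2+\beta|\bb|^2&&\text{in Case 1},\label{q1}\\
q(\ba,\bb)&\ge\eta\,(|\ba|^2+|\bb|^2)\quad\text{for some }\eta>0&&\text{in Case 2}.\label{q2}
\end{align}
In both cases there is $c>0$ such that
\begin{equation}\label{q}
q(\ba,\bb)\ge c\,|\lambda_1\ba+\lambda_2\bb|^2 .
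\end{equation}

\section{Existence of weak solutions}

We work with the notion of solution from \cite[Definition 3.1]{CRW}.

\begin{definition}[Weak solution]\label{def}
A pair $(\ub,\bd)$ is a weak solution of \eqref{e1}--\eqref{data} on $(0,T)$ if
\begin{gather*}
\ub\in L^\infty(0,T;\bH)\cap L^2(0,T;H^1_0),\qquad \dt\ub\in L^2(0,T;W^{-1,6/5}),\\
\bd\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^{3/2}),
\end{gather*}
the conditions \eqref{data} are met, \eqref{e3} holds a.e.\ in $Q_T$, and for a.e.\ $t\in(0,T)$
\begin{equation}\label{weak}
\langle\dt\ub,\vb\rangle=(\ub\otimes\ub+\nabla\bd\odot\nabla\bd-\bsig,\nabla\vb)\qquad\text{for all }\vb\in\bX .
\end{equation}
\end{definition}

\begin{remark}
Two conventions of Navier--Stokes theory are implicit in \cite{CRW}, where the momentum equation is tested only with solenoidal fields, and we adopt them. First, $\dt\ub$ is the time derivative against such fields: it is an element of $L^2(0,T;W^{-1,6/5})$ with $\frac{d}{dt}(\ub,\vb)=\langle\dt\ub,\vb\rangle$ for all $\vb\in\bX$. Nothing is asserted about other test fields, that is, about the pressure (cf.\ \cite{Si}). Second, a divergence free initial velocity means $\ub_0\in\bH$, as is forced by $\ub(t)\in\bH$ and weak continuity at $t=0$. If the initial condition is imposed only against solenoidal fields, any $\ub_0\in L^2$ may be replaced by its projection onto $\bH$.
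\end{remark}

The total energy and the dissipation density are
\[
\cE=\frac12\|\ub\|^2+\frac12\|\nabla\bd\|^2+\int_\Omega W(\bd)\,dx,\qquad
\cD=\mu_1|\bd^TA\bd|^2+\frac{\mu_4}2|\nabla\ub|^2+q(\cN,A\bd).
\]
We write $\cE_0$ for the energy of $(\ub_0,\bd_0)$.

\begin{theorem}[Cavaterra, Rocca and Wu]\label{main}
Let $\Omega\subset\RR^3$ be a bounded domain of class $C^2$, and let $\ub_0\in\bH$ and $\bd_0\in H^1$ with $\bd_0|_\Gamma\in H^{3/2}(\Gamma)$. In Case 1 and in Case 2 there is a pair $(\ub,\bd)$ which is a weak solution on $(0,T)$ for every $T>0$ and satisfies
\begin{equation}\label{EI}
\cE(t)+\int_0^t\!\!\int_\Omega\cD\,dx\,d\tau\le\cE_0\qquad\text{for every }t\ge0 .
\end{equation}
In particular, in Case 1,
\begin{equation}\label{EI1}
\cE(t)+\int_0^t\Big(\mu_1\|\bd^TA\bd\|^2+\frac{\mu_4}2\|\nabla\ub\|^2-\frac1{\lambda_1}\|\Delta\bd-W'(\bd)\|^2+\beta\|A\bd\|^2\Big)d\tau\le\cE_0,
\end{equation}
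and in Case 2,
\begin{equation}\label{EI2}
\cE(t)+\int_0^t\Big(\mu_1\|\bd^TA\bd\|^2+\frac{\mu_4}2\|\nabla\ub\|^2+\eta\big(\|A\bd\|^2+\|\cN\|^2\big)\Big)d\tau\le\cE_0 .
\end{equation}
\end{theorem}

\subsection{\textit{A priori} estimates}

In this subsection $\ub\in L^2(0,T;H^1_0)$ and $\bd\in L^\infty(0,T;H^1)$, with $\dt\bd\in L^1(Q_T)$, are arbitrary fields, and $\cN,\bsig,\bh$ are defined by \eqref{N}, \eqref{sigma}, \eqref{h}. No differential equation is assumed, so both lemmas apply directly to the approximate solutions. The first is the algebra behind the classical energy law (cf.\ \cite{Le68,LL00}).

\begin{lemma}\label{alg}
Almost everywhere in $Q_T$,
\[
\bsig:\nabla\ub+\bh\cdot\big(\dt\bd+(\ub\cdot\nabla)\bd\big)=\mu_1|\bd^TA\bd|^2+\mu_4|A|^2+q(\cN,A\bd).
\]
\end{lemma}

\begin{proof}
From $(\ba\otimes\bb):M=\ba\cdot M\bb$ and \eqref{coef} we get
\begin{align*}
\bsig:\omega&=\big((\mu_2-\mu_3)\cN+(\mu_5-\mu_6)A\bd\big)\cdot\omega\bd=-\bh\cdot\omega\bd,\\
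\bsig:A&=\mu_1|\bd^TA\bd|^2+\mu_4|A|^2+(\mu_2+\mu_3)\,\cN\cdot A\bd+(\mu_5+\mu_6)|A\bd|^2 .
\end{align*}
By the first line, the left side of the claim equals $\bsig:A+\bh\cdot\cN$. Now insert the second line and $\bh\cdot\cN=-\lambda_1|\cN|^2-\lambda_2\,\cN\cdot A\bd$.
\end{proof}

Substituting $\cN=-(\bh+\lambda_2A\bd)/\lambda_1$ in \eqref{sigma} gives the only other property of the stress that we need.
\begin{itemize}
\item[(S)] \emph{Each entry of $\bsig$ is a fixed finite sum of products $a\,p(\bd)$. Here $a$ is an entry of $\nabla\ub$, an entry of $\bh$, or $\mu_1\bd^TA\bd$, and $p$ is a polynomial of degree at most two.}
\end{itemize}

\begin{lemma}\label{bounds}
Suppose that $\cE(t)\le\cE_0$ on $[0,T]$ and $\int_{Q_T}\cD\le\cE_0$. Then the norms of
\begin{align*}
&\ub\ \text{ in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),&&\bd\ \text{ in }L^\infty(0,T;H^1),\\
&\bh,\ W'(\bd),\ \mu_1\bd^TA\bd\ \text{ in }L^2(Q_T),\\
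&\dt\bd,\ \ub\otimes\ub\ \text{ in }L^2(0,T;L^{3/2}),&&\bsig\ \text{ in }L^2(0,T;L^{6/5})
\end{align*}
are bounded in terms of $\cE_0$, $T$, $\Omega$ and the coefficients.
\end{lemma}

\begin{proof}
The first two lines follow from the hypothesis, because $q(\cN,A\bd)\ge c|\bh|^2$ by \eqref{q}, $W'$ is cubic, and $H^1\subset L^6$. For the third, write $\dt\bd=\omega\bd-(\ub\cdot\nabla)\bd-(\bh+\lambda_2A\bd)/\lambda_1$, and use (S) and H\"older's inequality:
\begin{gather*}
\|\dt\bd\|_{L^{3/2}}\le C\big(\|\ub\|_{H^1}\|\bd\|_{H^1}+\|\bh\|\big),\qquad
\|\ub\otimes\ub\|_{L^{3/2}}\le\|\ub\|\,\|\ub\|_{L^6},\\
\|\bsig\|_{L^{6/5}}\le C\big(\|\nabla\ub\|+\|\bh\|+\|\mu_1\bd^TA\bd\|\big)\big(1+\|\bd\|_{L^6}^2\big).
\end{gather*}
Each right side is bounded in $L^2(0,T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1. Approximation.}
By separability, choose increasing finite dimensional subspaces $\bX_n\subset\bX$ and $\bY_n\subset H^1_0$ whose unions are dense in $\bX$ and $H^1_0$, respectively. We look for $C^1$ curves $\ub_n(t)\in\bX_n$ and $\bd_n(t)\in\bd_0+\bY_n$ such that
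\begin{align}
(\dt\ub_n,\vb)&=(\ub_n\otimes\ub_n-\bsig_n,\nabla\vb)-(\bh_n,(\vb\cdot\nabla)\bd_n)&&\text{for all }\vb\in\bX_n,\label{G1}\\
(\nabla\bd_n,\nabla\bphi)&=-(\bh_n+W'(\bd_n),\bphi)&&\text{for all }\bphi\in\bY_n.\label{G2}
\end{align}
The subscript $n$ on $A,\cN,\bsig,\bh,\cE,\cD$ means that the defining formula is evaluated at $(\ub_n,\bd_n)$. We take $\bd_n(0)=\bd_0$, and let $\ub_n(0)$ be the $L^2$-orthogonal projection of $\ub_0$ onto $\bX_n$.

All these integrals are finite. Indeed, $\ub_n\in W^{1,6}_0\subset L^\infty$ and $\bd_n,\dt\bd_n\in H^1\subset L^6$, so $\bh_n$ and $\bd_n^TA_n\bd_n$ lie in $L^2$, and $\bsig_n\in L^{6/5}$ by (S).

The only time derivative in \eqref{G2} is the term $\lambda_1(\dt\bd_n,\bphi)$, and $\lambda_1\ne0$. Hence \eqref{G2} expresses $\dt\bd_n\in\bY_n$ as a polynomial in the coordinates of $\ub_n$ and $\bd_n-\bd_0$. After this is substituted, \eqref{G1} does the same for $\dt\ub_n$. The Cauchy--Lipschitz theorem gives a local solution.

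Take $\vb=\ub_n$ and $\bphi=\dt\bd_n$, add, and apply Lemma \ref{alg}. Since $\ub_n$ is solenoidal and vanishes on $\Gamma$, we have $(\ub_n\otimes\ub_n,\nabla\ub_n)=0$ and $\|A_n\|^2=\frac12\|\nabla\ub_n\|^2$. Thus
\begin{equation}\label{En}
\cE_n(t)+\int_0^t\!\!\int_\Omega\cD_n\,dx\,d\tau=\cE_n(0)\le\cE_0 .
\end{equation}
As $\cD_n\ge0$, the coordinates stay bounded and the solution exists for all $t\ge0$. Moreover, the bounds of Lemma \ref{bounds} hold uniformly in $n$. Put $\fb_n=\bh_n+W'(\bd_n)$, and pass to a diagonal subsequence such that, for every $T$,
\begin{equation}\label{wk}
\begin{gathered}
\ub_n\wto\ub\ \text{ in }L^2(0,T;H^1_0),\qquad \fb_n\wto\fb\ \text{ in }L^2(Q_T),\\
\dt\bd_n\wto\gb,\quad \ub_n\otimes\ub_n\wto G\ \text{ in }L^2(0,T;L^{3/2}).
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 2. Strong convergence of the director.}
Set $\bd(t)=\bd_0+\int_0^t\gb\,d\tau$. For every $t$, \eqref{wk} gives $\bd_n(t)\wto\bd(t)$ in $L^{3/2}$. The sequence is bounded in $H^1$, so
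\begin{equation}\label{dpt}
\bd_n(t)\to\bd(t)\quad\text{weakly in $H^1$ and strongly in $L^4$, for every }t .
\end{equation}
Hence $\bd\in L^\infty(0,T;H^1)\cap H^1(0,T;L^{3/2})$, $\bd(0)=\bd_0$ and $\bd(t)-\bd_0\in H^1_0$. By dominated convergence, $\bd_n\to\bd$ strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1)$.

For fixed $\bphi\in\bigcup_m\bY_m$, both sides of \eqref{G2} converge weakly in $L^2(0,T)$. Using a countable dense set of such $\bphi$, we find that for a.e.\ $t$
\begin{equation}\label{Poisson}
(\nabla\bd,\nabla\bphi)=-(\fb,\bphi)\quad\text{for all }\bphi\in H^1_0,\qquad\text{that is,}\quad\Delta\bd=\fb .
\end{equation}
Now test \eqref{G2} with $\bd_n-\bd_0$ and \eqref{Poisson} with $\bd-\bd_0$:
\begin{align*}
\int_0^T(\nabla\bd_n,\nabla\bd_n-\nabla\bd_0)\,dt&=-\int_0^T(\fb_n,\bd_n-\bd_0)\,dt\\
&\to-\int_0^T(\fb,\bd-\bd_0)\,dt=\int_0^T(\nabla\bd,\nabla\bd-\nabla\bd_0)\,dt .
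\end{align*}
Thus $\|\nabla\bd_n\|_{L^2(Q_T)}\to\|\nabla\bd\|_{L^2(Q_T)}$, and so $\bd_n\to\bd$ strongly in $L^2(0,T;H^1)$. By the bound in $L^\infty(0,T;H^1)$, the convergence also holds in $L^6(0,T;H^1)\subset L^6(Q_T)$. Consequently, for every polynomial $p$ of degree at most three,
\begin{equation}\label{strong}
\nabla\bd_n\to\nabla\bd\quad\text{and}\quad p(\bd_n)\to p(\bd)\qquad\text{strongly in }L^2(Q_T).
\end{equation}

\medskip
\noindent\textbf{Step 3. Passage to the limit in the coupling terms.}
Let $A,\cN,\bsig,\bh$ be formed from $(\ub,\bd)$. By \eqref{wk}, \eqref{strong} and (F3),
\begin{equation}\label{L1}
A_n\bd_n\wto A\bd,\qquad\cN_n\wto\cN,\qquad\bd_n^TA_n\bd_n\wto\bd^TA\bd\qquad\text{in }L^1(Q_T).
\end{equation}
The sequences $\bh_n=-\lambda_1\cN_n-\lambda_2A_n\bd_n$ and $\mu_1\bd_n^TA_n\bd_n$ are bounded in $L^2(Q_T)$, so they converge weakly in that space to $\bh$ and $\mu_1\bd^TA\bd$. Passing to the limit in $\bh_n=\fb_n-W'(\bd_n)$ and using \eqref{Poisson}, we obtain
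\begin{equation}\label{dir}
\bh=\Delta\bd-W'(\bd)\qquad\text{a.e.\ in }Q_T .
\end{equation}
This is the director equation \eqref{e3}. Next, (S), \eqref{strong} and (F3) give
\begin{equation}\label{stress}
\bh_n\cdot\partial_i\bd_n\wto\bh\cdot\partial_i\bd\quad(i=1,2,3),\qquad\bsig_n\wto\bsig\qquad\text{in }L^1(Q_T).
\end{equation}
By Lemma \ref{bounds}, the last convergence also holds weakly in $L^2(0,T;L^{6/5})$.

\medskip
\noindent\textbf{Step 4. Passage to the limit in the momentum equation.}
For $\vb\in\bX_m$ and $n\ge m$, integration of \eqref{G1} gives
\begin{equation}\label{int}
(\ub_n(t),\vb)=(\ub_0,\vb)+\int_0^t\Big[(\ub_n\otimes\ub_n-\bsig_n,\nabla\vb)-(\bh_n,(\vb\cdot\nabla)\bd_n)\Big]d\tau .
\end{equation}
Since $\nabla\vb\in L^6$ and $\vb\in L^\infty$, the right side converges for every $t$, by \eqref{wk} and Step 3. The sequence $\ub_n(t)$ is bounded in $\bH$, uniformly in $t$, and $\bigcup_m\bX_m$ is dense in $\bH$ by (F1). So $\ub_n(t)$ converges weakly in $\bH$ for every $t$. By dominated convergence the limit is a representative of $\ub$, which we use from now on. In particular $\ub\in L^\infty(0,T;\bH)$ and $\ub(0)=\ub_0$.

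By compactness of $L^2\subset H^{-1}$, the uniformly bounded functions $t\mapsto\|\ub_n(t)-\ub(t)\|_{H^{-1}}$ tend to zero pointwise. Therefore
\[
\|\ub_n-\ub\|_{L^2(Q_T)}^2\le\|\ub_n-\ub\|_{L^2(0,T;H^{-1})}\,\|\ub_n-\ub\|_{L^2(0,T;H^1_0)}\to0,
\]
and $G=\ub\otimes\ub$. Letting $n\to\infty$ in \eqref{int} and using density, we get
\begin{equation}\label{mom}
(\ub(t),\vb)=(\ub_0,\vb)+\int_0^t\Big[(\ub\otimes\ub-\bsig,\nabla\vb)-(\bh,(\vb\cdot\nabla)\bd)\Big]d\tau
\end{equation}
for all $t\ge0$ and all $\vb\in\bX$.

\medskip
\noindent\textbf{Step 5. Regularity and energy inequality.}
We have $\Delta\bd=\fb\in L^2(Q_T)$ and $\bd|_\Gamma=\bd_0|_\Gamma\in H^{3/2}(\Gamma)$, so $\bd\in L^2(0,T;H^2)$ by (F2). For a.e.\ $t$, the product rule and \eqref{dir} then give, in $L^{3/2}$,
\[
\sum_j\partial_j(\partial_i\bd\cdot\partial_j\bd)=\bh\cdot\partial_i\bd+\partial_i\Big(\frac12|\nabla\bd|^2+W(\bd)\Big).
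\]
Testing with $\vb\in\bX$ yields $-(\bh,(\vb\cdot\nabla)\bd)=(\nabla\bd\odot\nabla\bd,\nabla\vb)$. The integrand in \eqref{mom} is therefore $(F,\nabla\vb)$, where
\[
F=\ub\otimes\ub+\nabla\bd\odot\nabla\bd-\bsig .
\]
Since $\|\nabla\bd\odot\nabla\bd\|_{L^{3/2}}\le\|\nabla\bd\|\,\|\nabla\bd\|_{L^6}$, we have $F\in L^2(0,T;L^{6/5})$. This proves \eqref{weak}, with $\dt\ub$ represented by $-\nabla\cdot F\in L^2(0,T;W^{-1,6/5})$. Hence $(\ub,\bd)$ is a weak solution.

Finally, fix $t\ge0$. From $\ub_n(t)\wto\ub(t)$ and \eqref{dpt} we get $\cE(t)\le\liminf\cE_n(t)$. The density $\cD_n$ is a nonnegative quadratic form, hence a convex function, of $(\bd_n^TA_n\bd_n,\nabla\ub_n,\cN_n,A_n\bd_n)$. These quantities converge weakly in $L^1(Q_t)$ by \eqref{wk} and \eqref{L1}. So (F4) and \eqref{En} give \eqref{EI}. Inequality \eqref{EI1} follows from \eqref{EI}, \eqref{q1} and \eqref{dir}, and \eqref{EI2} follows from \eqref{EI} and \eqref{q2}. \qed

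\begin{remark}
No bound for $A_n\bd_n$ or $\cN_n$ in $L^2(Q_T)$ was used. The energy law does not provide one when $\beta=0$ in Case 1. Thus neither this borderline case nor $\mu_1=0$ needs a separate argument.
\end{remark}

\begin{remark}
The $C^2$ regularity of $\Omega$ and the condition $\bd_0|_\Gamma\in H^{3/2}(\Gamma)$ were used only through (F2). On a bounded Lipschitz domain, and for any $\bd_0\in H^1$, the same proof gives a global pair satisfying \eqref{data}, \eqref{dir}, \eqref{mom} and \eqref{EI}.
\end{remark}

\end{document}
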